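\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\D}{\mathbb D}
\newcommand{\WW}{\mathbb W}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{On the birational invariance of crystalline torsion in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a perfect field of characteristic $p>0$. We prove that, for every $n$, the torsion of $H^n_{\cris}(X/W)$ with its Frobenius is a stable birational invariant of smooth proper varieties, up to an explicit class of direct summands which is zero for $n\leq3$. If $k$ is algebraically closed, this class cannot be made smaller. To show this, we determine in each degree the Frobenius modules that occur as direct summands of crystalline torsion.
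\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a perfect field of characteristic $p>0$, $W=W(k)$, $K=W[1/p]$, and $\sigma$ is the Frobenius of $W$. Varieties are geometrically integral. For a smooth proper variety $X$ we put
\[
T^n(X):=\operatorname{Tors}H^n_{\cris}(X/W).
\]

Pagano and Valloni \cite{PV} proved that the $W$-module $T^3(X)$ is a birational invariant of smooth projective varieties over an algebraically closed field. It is the counterpart in characteristic $p$ of the invariant of Artin and Mumford \cite{AM}. The same statement fails for $T^4$, because blowing up a subvariety $Z$ adds $T^2(Z)$. However, crystalline torsion carries a Frobenius, and the summands added by blow-ups are of a special kind. In this paper we find, for every $n$, exactly which direct summands of $T^n(X)$ are birational invariants.

An \emph{$F$-module} is a $W$-module $M$ of finite length with a $\sigma$-linear endomorphism $F$. We write $M(-1)=(M,pF)$. For $m\geq2$, we call $M$ \emph{$m$-admissible} if there is a $\sigma^{-1}$-linear map $V\colon FM+pM\to M$ such that
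\[
VF=p^{m-1}\ \text{ on }M,\qquad FV=p^{m-1}\ \text{ on }FM+pM .
\]
For $m\leq1$, only the zero module is called $m$-admissible. These classes are closed under direct sums and direct summands. Dieudonn\'e modules of finite length are $2$-admissible. Since $V$ need only be partially defined, there is also room for the exotic torsion of \cite{Illusie}.

\begin{thm}\label{main}
Let $n\geq0$.
\begin{enumerate}
\item Let $X$ and $Y$ be stably birational smooth proper varieties over $k$. Then there are $(n-2)$-admissible $F$-modules $A$ and $B$ such that
\[
T^n(X)\oplus A(-1)\simeq T^n(Y)\oplus B(-1)
\]
as $F$-modules. In particular, $T^3(X)\simeq T^3(Y)$.
\item Assume that $k$ is algebraically closed. Let $A$ be $(n-2)$-admissible, and let $X$ be any smooth proper variety of dimension at least $2n-2$. Then there is a smooth proper variety $Y$, birational to $X$, such that $T^n(X)\oplus A(-1)$ is a direct summand of $T^n(Y)$.
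\end{enumerate}
\end{thm}

The Krull--Schmidt theorem holds for $F$-modules, so an indecomposable $F$-module has a well-defined multiplicity in $T^n(X)$.

\begin{cor}\label{cor: multiplicity}
Assume that $k$ is algebraically closed. Let $M$ be an indecomposable $F$-module and let $d\geq n$. The following are equivalent.
\begin{enumerate}
\item The multiplicity of $M$ in $T^n(X)$ is a stable birational invariant of smooth proper varieties.
\item It is a birational invariant of smooth projective varieties of dimension $d$.
\item $M$ is not a direct summand of $A(-1)$ for any $(n-2)$-admissible $A$.
\end{enumerate}
\end{cor}

For $n=3$ the last condition always holds, and we recover the theorem of \cite{PV}. In higher degrees we get new invariants. For example, the multiplicity of $(W/p^3,F=0)$ in $T^4$ is a stable birational invariant, whereas that of $(W/p^2,F=0)$ is not; see Remark~\ref{rmk: cyclic}. In dimension $d<n$, Poincar\'e duality gives further invariants. We do not classify these, but Corollary~\ref{cor: range} decides when the whole $W$-module $T^n$ is invariant.

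\subsection{Strategy of the proof}
The graph of a birational map and its transpose are inverse to each other up to a correspondence $e$ which is \emph{non-dominant}, that is, supported over a proper closed subset of the target. In low degrees we show that $e$ acts trivially.

\begin{prop}\label{prop: low}
A non-dominant correspondence between smooth proper varieties induces the zero map on $T^n$ for $n\leq3$.
\end{prop}

The reason is that cohomology with torsion coefficients in degree at most two does not see subsets of codimension three. Outside such a subset, normalization resolves the singularities of a divisor.

In higher degrees $e$ can act non-trivially. Write $T^n(X)_e$ for the largest direct summand on which it acts invertibly. Using the Nygaard filtration, we prove the following.

\begin{prop}\label{prop: high}
Let $X$ be a smooth proper variety.
\begin{enumerate}
\item $T^n(X)$ is $n$-admissible.
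\item If $e$ is a non-dominant correspondence from $X$ to itself, then $T^n(X)_e\simeq A(-1)$ with $A$ an $(n-2)$-admissible $F$-module.
\end{enumerate}
\end{prop}

This gives the first part of Theorem~\ref{main}. The second part requires a converse to Proposition~\ref{prop: high}(1), which takes most of the work.

\begin{thm}\label{thm: realization}
Assume that $k$ is algebraically closed and let $m\geq2$. Every $m$-admissible $F$-module is a direct summand of $T^m(Z)$ for some smooth projective variety $Z$ of dimension $m$.
\end{thm}

For $m=2$ we use classifying stacks of finite group schemes of Heisenberg type. We reduce to this case by semilinear algebra. Every $m$-admissible module turns out to be a direct summand of the invariants of a finite group acting on a torsion product of $m-1$ modules that are $2$-admissible.

\subsection*{Previous works}
The closest result is the theorem of \cite{PV}. Before it, Ambrosi and Valloni \cite{AV} proved that $T^3$ vanishes for rational varieties, and Ambrosi and Ancona \cite[Proposition~7.6]{AA} showed that it obstructs a decomposition of the diagonal. Like \cite{PV}, we use the work of Chatzistamatiou and R\"ulling \cite{CR11,CR12} and the Nygaard filtration. Our proof in degree three is different from theirs: it adapts the method of Bloch and Srinivas \cite{BS}.

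Proposition~\ref{prop: high} is proved in the framework of $F$-gauges, due to Ekedahl, Fontaine--Jannsen and Bhatt--Lurie; see \cite{Ekedahl,Bhatt}, and \cite{Zhang} for the structure of torsion $F$-gauges. Producing torsion by approximating classifying stacks goes back to Serre and Raynaud. We use the approximation theorem of Antieau, Bhatt and Mathew \cite{ABM}, and Mondal's description of Dieudonn\'e modules \cite{Mondal}. Lemma~\ref{lemma: bilinear} is close to the description of bilinear maps of group schemes by Goerss \cite{Goerss}.

Annala, Satriano and Sundbo \cite{ASS} study crystalline torsion under $K$-equivalence, assuming resolution of singularities. Perry and Schreieder \cite{PS} have sketched a proof of resolution in large characteristic, and they mention an anonymous formal proof in all characteristics. We do not use resolution. It would shorten the proof of Theorem~\ref{main}(1), but it does not address Theorem~\ref{main}(2) or Theorem~\ref{thm: realization}.

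\subsection*{Outline of the paper}
Section~\ref{sec: corr} sets up the action of correspondences. Propositions~\ref{prop: low} and~\ref{prop: high} are proved in Sections~\ref{sec: low} and~\ref{sec: high}, and Theorem~\ref{thm: realization} in Section~\ref{sec: stacks}. Section~\ref{sec: final} deduces Theorem~\ref{main} and its corollaries. The semilinear algebra is in the appendix.

\section{Correspondences and the Nygaard filtration}\label{sec: corr}

\subsection{The crystalline action}
For a smooth variety $X$ we have $H^j_{\cris}(X/W_r)=H^j(X,W_r\Omega_X^\bullet)$, by \cite[II.1.4]{Illusie}. We use the Gysin maps and cycle classes of Gros \cite[Chapter~II]{Gros}; see also \cite{CR12}. Gysin maps exist for proper morphisms of smooth varieties. They are functorial, satisfy the projection formula, and commute with restriction to open subsets. Cycle classes are defined in logarithmic Hodge--Witt cohomology, refine the crystalline and Hodge cycle classes, and are compatible with the operations on Chow groups.

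Let $X$ and $Y$ be smooth and proper. A \emph{correspondence} from $X$ to $Y$ is an element $\alpha\in\operatorname{CH}^{\dim X}(X\times Y)$. It acts on crystalline cohomology over $W$ and over $W_r$ by
\[
\alpha_*\xi=p_{2*}(p_1^*\xi\cup\cl(\alpha)).
\]
The action commutes with composition, Frobenius and Bockstein maps. We call $\alpha$ \emph{non-dominant} if it is represented by a cycle on $X\times D$, with $D\subsetneq Y$ closed.

Consider the following condition on $X$ and $Y$:
\begin{equation}\label{eq: inverse}
\begin{gathered}
\text{there are correspondences $\alpha$ from $X$ to $Y$ and $\beta$ from $Y$ to $X$}\\
\text{such that $\Delta_X-\beta\circ\alpha$ and $\Delta_Y-\alpha\circ\beta$ are non-dominant.}
\end{gathered}
\end{equation}
It holds if $X$ and $Y$ are birational. Indeed, take the closure of the graph and its transpose; the composites agree with the diagonals over the open subsets where the map is an isomorphism. It also holds for $Y=X\times\PP^a$. Here one takes the pullbacks along the projection and along a constant section, and uses $\Delta_{\PP^a}=\sum_i[\PP^i\times\PP^{a-i}]$.

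\subsection{The action on the Nygaard filtration}
Let $\N^i\subset W\Omega_X^\bullet$ be the Nygaard filtration \cite[Definition~8.1]{BMS2}, with $\N^i=W\Omega_X^\bullet$ for $i\leq0$. Write $t\colon\N^{i+1}\to\N^i$ for the inclusion, $u\colon\N^i\to\N^{i+1}$ for multiplication by $p$, and $\varphi_i\colon\N^i\to W\Omega_X^\bullet$ for the divided Frobenius. Then
\begin{equation}\label{eq: relations}
ut=tu=p,\qquad\varphi_{i+1}u=\varphi_i,\qquad\varphi_it=p\varphi_{i+1}.
\end{equation}
The map $\varphi_0$ is the crystalline Frobenius, and $\varphi_i$ is bijective for $i>\dim X$. Moreover,
\begin{equation}\label{eq: cones}
\N^0/t\N^1=\mathcal O_X,\qquad \N^i/u\N^{i-1}\simeq\Omega_X^{\geq i},
\end{equation}
the second by Nygaard's theorem \cite[Lemma~8.3]{BMS2}.

The complex $\G(X)=\bigoplus_iR\Gamma(X,\N^i)$ is a graded algebra over the regular ring $\R=W[u,t]/(ut-p)$. We call $i$ the weight. By \eqref{eq: cones}, the derived reductions of $\G(X)$ modulo $u$ and modulo $(u,t)$ are, in weight $i$, the complexes $R\Gamma(X,\Omega^{\geq i})$ and $R\Gamma(X,\Omega^i)[-i]$. For proper $X$, the complex $\G(X)$ is perfect; see \cite[\S\S3.3, 4.2]{Bhatt}. The next lemma is standard, and we recall the construction.

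\begin{lemma}\label{lemma: action}
A correspondence $\alpha$ from $X$ to $Y$ induces a morphism $\G(X)\to\G(Y)$ in the derived category of graded $\R$-modules. In weight zero it is the crystalline action, and modulo $(u,t)$ it is the action on Hodge cohomology. On cohomology it commutes with the maps $\varphi_i$.
\end{lemma}

\begin{proof}
Put $d=\dim X$. The K\"unneth map $\G(X)\otimes^L_\R\G(Y)\to\G(X\times Y)$ is an isomorphism modulo $(u,t)$, hence an isomorphism by the graded Nakayama lemma.

By the same lemma, $\G(X)$ lies in degrees $\leq2d$, and $H^{2d}\G(X)$ has a single generator, of weight $d$. This module is free, since after inverting $t$ it becomes $H^{2d}_{\cris}(X/W)[t^{\pm1}]=W[t^{\pm1}]$. Truncation thus gives a trace map from $\G(X)$ to a shift of $\R$, which we normalize by the crystalline trace. It reduces to the Hodge trace and commutes with the divided Frobenius, as one sees on the class of a point over $\bar k$.

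The logarithmic cycle class of $\alpha$ gives $\cl(\alpha)\in H^{2d}(X\times Y,\N^d)$ with $\varphi_d\cl(\alpha)=t^d\cl(\alpha)$. The required morphism is the composite of $p_1^*$, cup product with $\cl(\alpha)$, and the trace of $X$. The compatibilities hold for each of these three maps.
\end{proof}

\begin{lemma}\label{lemma: CR}
A non-dominant correspondence acts as zero on $H^j(X,\Omega^i)$ if $i=0$ or $j=0$.
\end{lemma}

\begin{proof}
For $i=0$ this is \cite[Proposition~3.2.2(1)]{CR11}. For $j=0$, the image consists of differential forms that vanish on a dense open subset.
\end{proof}

\section{Correspondences in degree at most three}\label{sec: low}

\begin{proof}[Proof of Proposition~\ref{prop: low}]
We may assume that $k$ is algebraically closed, and that the correspondence is an integral subvariety $Z\subset X\times Y$ whose image $D\subset Y$ has codimension $c\geq1$. Let $\nu\colon\widetilde D\to Y$ be the normalization of $D$, and put
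\[
S=\nu(\operatorname{Sing}\widetilde D),\qquad Y'=Y\setminus S,\qquad D'=\nu^{-1}(Y').
\]
Then $S$ has codimension at least three in $Y$. The variety $D'$ is smooth and finite over $Y'$. Its complement in the normal proper variety $\widetilde D$ has codimension at least two. Hence $H^0(D',\mathcal O)=k$, and $H^0_{\cris}(D'/W_r)=W_r$.

The sheaves $W_r\Omega_Y^i$ are successive extensions of locally free $\mathcal O_Y$-modules \cite[I.3.9]{Illusie}. Their cohomology with supports in $S$ therefore vanishes in degrees $\leq2$. So the restriction
\begin{equation}\label{eq: restriction}
H^j_{\cris}(Y/W_r)\longrightarrow H^j_{\cris}(Y'/W_r)
\end{equation}
is injective for $j\leq2$.

Let $Z'\subset X\times D'$ be the strict transform of $Z$, so that $(1\times\nu)_*Z'=Z|_{X\times Y'}$. For $\xi\in H^j_{\cris}(X/W_r)$, the projection formula gives
\[
(Z_*\xi)|_{Y'}=\nu_*(Z'_*\xi),\qquad Z'_*\xi\in H^{j-2c}_{\cris}(D'/W_r).
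\]
Let $j\leq2$. The last group is zero unless $j=2$ and $c=1$, in which case it is $W_r$. By the injectivity of \eqref{eq: restriction}, $Z_*\xi$ is either zero or a $W_r$-multiple of $\cl(D)$. In both cases it lifts to $H^j_{\cris}(Y/W)$, so its Bockstein vanishes. Every element of $T^{j+1}(X)$ is the Bockstein of some $\xi$, for $r$ large. The proposition follows.
\end{proof}

\begin{rmk}
If $f$ and $g$ are composable birational maps, the graph of $gf$ differs from the composite of the graphs by a non-dominant correspondence. So $T^3$ is a functor for birational maps. The proposition also shows that an integer $N$ kills $T^3(X)$ whenever $N\Delta_X$ is the sum of a non-dominant correspondence and $z\times X$, with $z$ a zero-cycle.
\end{rmk}

\section{Correspondences in higher degrees}\label{sec: high}

Let $e$ be an endomorphism of a finitely generated $W$-module $L$. Since $W$ is complete, $L$ is the direct sum of a submodule on which $e$ is topologically nilpotent and a submodule $L_e=\bigcap_je^jL$ on which $e$ is invertible. The functor $L\mapsto L_e$ is exact. The decomposition is preserved by semilinear maps that commute with $e$.

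\begin{proof}[Proof of Proposition~\ref{prop: high}]
We treat the two parts together. Put $c=0$ and $e=\Delta_X$ in part (1), and $c=1$ in part (2). We must show that $T^n(X)_e$ is the $c$-fold twist of an $(n-2c)$-admissible module. If $n-2c\leq1$, this follows from the torsion-freeness of $H^0_{\cris}$ and $H^1_{\cris}$, or from Proposition~\ref{prop: low}. So assume $s:=n-2c-1\geq1$.

By Lemma~\ref{lemma: action}, $e$ acts on the long exact sequences given by \eqref{eq: cones} and by the Hodge filtration. By Lemma~\ref{lemma: CR},
\[
H^j(X,\Omega^i)_e=0\qquad\text{if }i<c\text{ or }j<c.
\]
Descending induction on $i$ gives $H^j(X,\Omega^{\geq i})_e=0$ for $j<i+c$.

Let $L^i$ be the torsion submodule of $H^n(X,\N^i)_e$, so that $L^0=T^n(X)_e$. From \eqref{eq: cones} we deduce that $t^c\colon L^c\to L^0$ is bijective. We also deduce that $u\colon L^{i-1}\to L^i$ is injective for $i=n-c$ and bijective for $i>n-c$. Since $\varphi_i$ is bijective for large $i$, the relations \eqref{eq: relations} show that
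\[
\varphi_{n-c}\colon L^{n-c}\to L^0\ \text{ is bijective},\qquad
\varphi_{c+s}\colon L^{c+s}\to L^0\ \text{ is injective}.
\]
Here $c+s=n-c-1$. Let $I\subset L^0$ be the image of $\varphi_{c+s}$, and define
\[
F'=\varphi_c\,(t^c)^{-1}\colon L^0\to L^0,\qquad V=t^{c+s}\varphi_{c+s}^{-1}\colon I\to L^0.
\]
The Frobenius of $L^0$ is $\varphi_0=p^cF'$. We have $F'L^0\subset I$ because $\varphi_c=\varphi_{c+s}u^s$, and $pL^0\subset I$ because $p\varphi_{n-c}=\varphi_{c+s}t$. Finally,
\[
VF'=t^{c+s}u^s(t^c)^{-1}=p^s,\qquad F'V=\varphi_ct^s\varphi_{c+s}^{-1}=p^s.
\]
So $(L^0,F')$ is $(s+1)$-admissible, as required.
\end{proof}

\section{Crystalline torsion of classifying stacks}\label{sec: stacks}

In this section and in the appendix, $k$ is algebraically closed. We prove Theorem~\ref{thm: realization}.

For $s\geq1$, let $D_s$ be the ring generated over $W$ by a $\sigma$-linear element $F$ and a $\sigma^{-1}$-linear element $V$, with $FV=VF=p^s$. An \emph{$s$-module} is a $D_s$-module of finite length over $W$ on which $F$ is nilpotent. An \emph{$s$-pair} $(M\subset P)$ consists of an $s$-module $P$ and a $W$-submodule $M$ stable under $F$ and $pV$. Morphisms of pairs are $D_s$-linear maps preserving the submodules.

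For torsion $W$-modules, put $M\star M'=\operatorname{Tor}_1^W(M,M')$. This product is associative and left exact in each variable. If both factors have a Frobenius, we give it the Frobenius $F\star F$. We write $M^\vee=\Hom_W(M,K/W)$. The following is proved in the appendix.

\begin{prop}\label{prop: algebra}
Let $s\geq1$, and let $M$ be an $(s+1)$-admissible $F$-module with $F$ nilpotent. There are a finite group $\Gamma$ and $1$-pairs $(A_j\subset P_j)$, $1\leq j\leq s$, with actions of $\Gamma$, such that $M$ is a direct summand of the $F$-module $(A_1\star\dots\star A_s)^\Gamma$.
\end{prop}

\subsection{Divisible coefficients}
For a separated local complete intersection scheme $S$ of finite type over $k$, put
\[
\K(S)=\varinjlim_rR\Gamma_{\cris}(S/W_r)=R\Gamma_{\cris}(S/W)\otimes^L_WK/W,
\]
and denote its cohomology by $H^j(S,K/W)$. It lies in non-negative degrees. By syntomic descent, $\K$ extends to quotient stacks by finite group schemes. The K\"unneth formula reads
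\[
\K(S\times S')\simeq\K(S)\otimes^L_W\K(S')[-1].
\]
It can be checked modulo $p$, where crystalline cohomology is derived de Rham cohomology \cite[Theorem~3.27]{BhattdR}. If $C$ and $C'$ have torsion cohomology and lie in degrees $\geq a$ and $\geq a'$, then $C\otimes^L_WC'[-1]$ lies in degrees $\geq a+a'$, and
\begin{equation}\label{eq: lowest}
H^{a+a'}(C\otimes^L_WC'[-1])=H^a(C)\star H^{a'}(C').
\end{equation}

For a finite group scheme $G$, put $\D(G)=H^1(BG,K/W)$. By descent along $\Spec k\to BG$, this is the module of primitive elements of $H^0(G,K/W)$. In other words, it is the module of homomorphisms from $G$ to the functor $H^0(-,K/W)$.

If $G$ is commutative of $p$-power order, then $\D(G)=H^2_{\cris}(BG/W)$ is the Frobenius twist of the contravariant Dieudonn\'e module of $G$ \cite[Theorem~1.2]{Mondal}. So $\D$ is an anti-equivalence from connected finite commutative group schemes to $1$-modules. We use the basic facts of Dieudonn\'e theory as in \cite[Chapter~III]{Demazure}.

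\subsection{Bi-additive maps}
Let $b\colon U\times U'\to H$ be a bi-additive map of finite commutative $p$-group schemes. For $z\in\D(H)$, the element $z\circ b$ of
\[
H^0(U\times U',K/W)=H^0(U,K/W)\star H^0(U',K/W)
\]
is primitive in each variable. By left exactness we get a map
\[
b^*\colon\D(H)\longrightarrow\D(U)\star\D(U'),
\]
which commutes with $F$. Cartier duality exchanges Frobenius and Verschiebung, which gives $b(Vu,v)=Vb^{(p)}(u,Fv)$. Hence $b(Vu,Vv)=pVb^{(p)}(u,v)$, that is,
\begin{equation}\label{eq: pV}
b^*\circ pV=(V\star V)\circ b^*.
\end{equation}

Let $\WW_N$ be the ring scheme of Witt vectors of length $N$. Let $U\subset\WW_N$ be the kernel of $F^N$, and $U^D$ its Cartier dual.

\begin{lemma}\label{lemma: bilinear}
Let $H$ be a finite commutative group scheme killed by $F^N$, and let $\lambda\in\D(H)^\vee$. There is a bi-additive map $b\colon U\times U^D\to H$ such that
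\[
\ker b^*=\{z\in\D(H):\lambda(F^jz)=\lambda((pV)^jz)=0\text{ for all }j\geq0\}.
\]
\end{lemma}

\begin{proof}
The subgroup $U$ is an ideal of $\WW_N$. For a homomorphism $\chi\colon H^D\to\WW_N$, define $b_\chi\colon U\times U^D\to H$ by
\[
\langle b_\chi(u,v),\xi\rangle=\langle\chi(\xi)u,v\rangle\qquad(\xi\in H^D).
\]
The ring $\WW_N$ acts faithfully on $U$, as one sees by multiplying the Teichm\"uller vector $[\epsilon]$, with $\epsilon^{p^N}=0$. So $b_\chi\neq0$ if $\chi\neq0$. The ring $W$ acts on $U$ and on $U^D$, and
\begin{equation}\label{eq: balanced}
b_\chi(wu,v)=b_\chi(u,wv)=b_{w\chi}(u,v)\qquad(w\in W).
\end{equation}

We have $\D(U)\simeq D_1/(F^N,V^N)=\bigoplus_{|j|<N}\D_j$, where $\D_j$ is spanned by $F^j$ for $j\geq0$ and by $V^{-j}$ for $j\leq0$. The module $\D_j$ is cyclic of length $N-|j|$. There is an integer $j_0$ such that $w\in W$ acts on $\D_j$, by functoriality, as $\sigma^{j+j_0}(w)$. The map $F\colon\D_j\to\D_{j+1}$ is injective for $j<0$, and $V\colon\D_j\to\D_{j-1}$ is injective for $j>0$. The decomposition $\D(U^D)=\D(U)^\vee=\bigoplus_j\D_j^\vee$ has the same properties, with the same $j_0$.

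The characters $w\mapsto\sigma^j(w)$ are distinct modulo $p$. So \eqref{eq: balanced} shows that $b_\chi^*$ takes values in $\Delta=\bigoplus_j\D_j\star\D_j^\vee$. Let
\[
\ell\colon\Delta\longrightarrow\D_0\star\D_0^\vee\simeq p^{-N}W/W
\]
be the projection. By the injectivity statements above, an element $\delta\in\Delta$ is zero if and only if $\ell((F\star F)^j\delta)=\ell((V\star V)^j\delta)=0$ for all $j\geq0$. In view of \eqref{eq: pV}, the map $b_\chi$ has the required property for the functional $\lambda_\chi=\ell\circ b_\chi^*$.

It remains to prove that
\[
\Hom(H^D,\WW_N)\longrightarrow\D(H)^\vee,\qquad\chi\longmapsto\lambda_\chi,
\]
is bijective. This map is semilinear by \eqref{eq: balanced}, and it is natural in $H$. Both sides are exact functors on groups killed by $F^N$. So we may assume that $H$ is $\alpha_p$ or $\mu_p$. Both sides then have length one, and $F=pV=0$ on $\D(H)$. It therefore suffices to find $z\in\D(H)$ such that $z\circ b_\chi\neq0$ whenever $\chi\neq0$.

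We take $z$ in $H^0_{\cris}(H/k)\subset H^0(H,K/W)$. It is given by $z(a)=\tilde a^p$ for $a\in\alpha_p$, and by $z(1+a)=\log(1+\tilde a^p)$ for $1+a\in\mu_p$. Here $\tilde a$ is a lift of $a$ to a divided power thickening in characteristic $p$.

As a scheme, $U\times U^D$ is $\Spec k[x_1,\dots,x_m]/(x_i^{p^{e_i}})$. Its crystalline $H^0$ over $k$ embeds in the divided power envelope of $(x_i^{p^{e_i}})$ in $k[x_1,\dots,x_m]$. This envelope is graded by the degree in the $x_i$, and it contains $k[x_1,\dots,x_m]/(x_i^{p^{e_i+1}})$. So $\tilde a^p\neq0$ if $a\neq0$, and $\log(1+\tilde a^p)$ has the same term of lowest degree as $\tilde a^p$. Thus $z$ is injective on $H(U\times U^D)$, which finishes the proof.
\end{proof}

\begin{prop}\label{prop: heisenberg}
Let $(A\subset P)$ be a $1$-pair with an action of a finite group $\Gamma$. There is a finite group scheme $G$ with an action of $\Gamma$ such that $A$ is a direct summand of $\D(G)$, compatibly with $F$ and $\Gamma$.
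\end{prop}

\begin{proof}
Write $P=\D(H)$, so that $\Gamma$ acts on $H$. Apply Lemma~\ref{lemma: bilinear} to a finite set of generators of $(P/A)^\vee\subset P^\vee$. Since $A$ is stable under $F$ and $pV$, we get finitely many bi-additive maps $\beta\colon U\times U^D\to H$ with $\bigcap\ker\beta^*=A$. Adding their translates, we may assume that they form a $\Gamma$-stable set $\mathcal B$.

Put $U_1=U^{\mathcal B}$ and $U_2=(U^D)^{\mathcal B}$, with $\Gamma$ permuting the factors. The bi-additive map $b(u,v)=\sum_\beta\beta(u_\beta,v_\beta)$ is equivariant, and $\ker b^*=A$. Let $G=H\times U_1\times U_2$, with group law
\[
(h,u,v)(h',u',v')=(h+h'+b(u,v'),\,u+u',\,v+v').
\]
A homomorphism from $G$ to $H^0(-,K/W)$ is determined by its restrictions $z,z_1,z_2$ to the subgroups $H,U_1,U_2$. We have $z\circ b=0$, because $b(u,v)$ is a commutator. Conversely, if $z\circ b=0$, then $z(h)+z_1(u)+z_2(v)$ is a homomorphism. Hence $\D(G)=A\oplus\D(U_1)\oplus\D(U_2)$.
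\end{proof}

\subsection{Passage to projective varieties}
We use the following result of Antieau, Bhatt and Mathew \cite[Remark~5.2, Proposition~5.3 and the proof of Theorem~1.2]{ABM}. Given a finite group scheme $G$ and $m\geq1$, there are a representation $E$ of $G$ and a smooth projective variety $Z\subset[\PP(E)/G]$ of dimension $m$ such that the cone of the restriction map on crystalline cohomology modulo $p$ lies in degrees $\geq m$. The same bound then holds for $\K$. By the projective bundle formula, $H^j(BG,K/W)$ is a Frobenius-equivariant direct summand of $H^j(Z,K/W)$ for $j<m$.

\begin{proof}[Proof of Theorem~\ref{thm: realization}]
Let $M$ be $m$-admissible and put $s=m-1$. We first find a finite group scheme $G$ such that $M$ is a direct summand of $H^s(BG,K/W)$. The module $M$ is the sum of two admissible modules on which $F$ is respectively nilpotent and bijective. We may treat them separately and take the product of the two group schemes.

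In both cases there are a finite group $\Gamma$ and finite group schemes $G_1,\dots,G_s$, with actions of $\Gamma$, such that $M$ is a direct summand of
\begin{equation}\label{eq: invariants}
(\D(G_1)\star\dots\star\D(G_s))^\Gamma.
\end{equation}
If $F$ is nilpotent, this follows from Propositions~\ref{prop: algebra} and~\ref{prop: heisenberg}. If $F$ is bijective and $p^rM=0$, take $\Gamma$ trivial, $G_1$ \'etale with $\D(G_1)=M$, and $G_j=\Z/p^r$ for $j>1$.

Put $G'=\prod_jG_j$ and $G=G'\rtimes\Gamma$. Let $\epsilon_j$ be the idempotent endomorphism of $G$ which kills $G_j$ and is the identity on the other factors and on $\Gamma$. The idempotent $\pi=\prod_j(1-\epsilon_j^*)$ commutes with $F$ and acts on the spectral sequence
\[
H^a(\Gamma,H^b(BG',K/W))\Longrightarrow H^{a+b}(BG,K/W).
\]
Under the K\"unneth formula for $BG'$, it projects to the product of the reduced parts of the $\K(BG_j)$. Each of these lies in degrees $\geq1$. By \eqref{eq: lowest}, $\pi H^b(BG',K/W)$ vanishes for $b<s$ and equals $\D(G_1)\star\dots\star\D(G_s)$ for $b=s$. So $\pi H^s(BG,K/W)$ is the module \eqref{eq: invariants}, and $G$ is as required.

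Now choose $Z$ of dimension $m$ as above. Then $M$ is a direct summand of the middle term of
\[
0\longrightarrow H^s_{\cris}(Z/W)\otimes K/W\longrightarrow H^s(Z,K/W)\longrightarrow T^m(Z)\longrightarrow0.
\]
The left term is divisible, so the projection onto $M$ kills it. Hence $M$ is a direct summand of $T^m(Z)$.
\end{proof}

\section{Proof of the main theorem}\label{sec: final}

We recall the blow-up formula \cite[Chapter~IV]{Gros}. If $Y$ is the blow-up of $X$ along a smooth subvariety $Z$ of codimension $c$, then
\begin{equation}\label{eq: blowup}
T^n(Y)\simeq T^n(X)\oplus\bigoplus_{i=1}^{c-1}T^{n-2i}(Z)(-i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) The conclusion defines an equivalence relation on smooth proper varieties. So it suffices to prove it under condition \eqref{eq: inverse}. Put $e=\Delta_X-\beta\circ\alpha$ and $e'=\Delta_Y-\alpha\circ\beta$, and write
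\[
T^n(X)=C\oplus T^n(X)_e,\qquad T^n(Y)=C'\oplus T^n(Y)_{e'},
\]
with $e$ nilpotent on $C$ and $e'$ nilpotent on $C'$. Since $\alpha e=e'\alpha$ and $\beta e'=e\beta$, we have maps $\alpha_*\colon C\to C'$ and $\beta_*\colon C'\to C$. Their composites $1-e$ and $1-e'$ are invertible, so $C\simeq C'$ as $F$-modules. By Proposition~\ref{prop: high}, $T^n(X)_e\simeq B(-1)$ and $T^n(Y)_{e'}\simeq A(-1)$, with $A$ and $B$ both $(n-2)$-admissible. The assertion follows.

(2) We may assume $n\geq4$. By Theorem~\ref{thm: realization}, $A$ is a direct summand of $T^{n-2}(Z)$ for a smooth projective variety $Z$ of dimension $n-2$. This variety embeds in $\PP^{2n-3}$, and hence in the exceptional divisor of the blow-up of a point of $X$. Blow up the point, then blow up $Z$, and apply \eqref{eq: blowup}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: multiplicity}]
Theorem~\ref{main}(1) and the Krull--Schmidt theorem show that (3) implies (1). Clearly (1) implies (2). Suppose that (3) fails. Then $n\geq4$, and $M$ is a direct summand of $T^{n-2}(Z)(-1)$ for a smooth projective $Z$ of dimension $n-2$. By \eqref{eq: blowup}, blowing up $Z\times\{\mathrm{pt}\}$ in $Z\times\PP^{d-n+2}$ increases the multiplicity of $M$. So (2) fails.
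\end{proof}

\begin{cor}\label{cor: range}
Over an algebraically closed field, the $W$-module $T^n(X)$ is a birational invariant of smooth proper varieties of dimension $d$ if and only if $n\leq3$ or $n\geq2d-2$.
\end{cor}

\begin{proof}
By Poincar\'e duality, $T^n(X)$ is dual to $T^{2d+1-n}(X)$. So the condition is sufficient by Theorem~\ref{main}(1). Suppose that $4\leq n\leq2d-3$. Choose a surface $S$ with $T^2(S)\neq0$; then also $T^3(S)\neq0$. The variety $Z=S\times\PP^{d-4}$ has torsion in all degrees from $2$ to $2d-5$. So blowing up $Z\times\{\mathrm{pt}\}$ in $Z\times\PP^2$ increases the length of $T^n$.
\end{proof}

\begin{rmk}\label{rmk: cyclic}
Let $k$ be algebraically closed, $n\geq4$, $r\geq1$ and $0\leq a\leq r$. The multiplicity of $M=(W/p^r,p^a\sigma)$ in $T^n$ is a birational invariant if and only if $a=0$ or $a\geq n-1$. Indeed, for $1\leq a\leq n-2$ the module $(W/p^r,p^{a-1}\sigma)$ is $(n-2)$-admissible, with $V=p^{n-2-a}\sigma^{-1}$. Conversely, on the twist of an $(n-2)$-admissible module, the image of Frobenius is divisible by $p$ and its kernel is killed by $p^{n-2}$. This excludes the other values of $a$. For $a=0$ and $a=n-1$ the module $M$ is $n$-admissible, so these invariants are not identically zero.
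\end{rmk}

\begin{rmk}
Condition \eqref{eq: inverse} is preserved by specialization of cycles. So the conclusion of Theorem~\ref{main}(1) also holds for the special fibres of two smooth proper schemes with birational generic fibres, over any discrete valuation ring with residue field $k$.
\end{rmk}

\appendix
\section{Semilinear algebra proofs}

We prove Proposition~\ref{prop: algebra}, with the notation of Section~\ref{sec: stacks}. For a $W$-module $Q$, we let $D_s$ act on $\Hom_W(D_s,Q)$ by $(d\cdot f)(d')=f(d'd)$. An element $f$ of this module is given by arbitrary values $f(F^j)$ and $f(V^j)$, $j\geq0$, which agree for $j=0$.

\begin{lemma}\label{lemma: embedding}
Let $s\geq1$, and let $M$ be $(s+1)$-admissible with $F$ nilpotent. Then $M$ is the first member of an $s$-pair.
\end{lemma}

\begin{proof}
Embed $M$ in a finite free $W_r$-module $J$. Since $J$ is injective over $W_r$, the map $V$ extends to a $\sigma^{-1}$-linear endomorphism $\widetilde V$ of $J$. Define a $W$-linear injection $\iota\colon M\to\Hom_W(D_s,J)$ by
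\[
\iota(m)(F^j)=F^jm,\qquad\iota(m)(V^j)=\widetilde V^jm.
\]
The relation $VF=p^s$ gives $\iota(Fm)=F\iota(m)$. The relation $FV=p^s$ gives $\iota(Vm)=V\iota(m)$ for $m\in FM+pM$. So $\iota(M)$ is stable under $F$ and $pV$.

Let $P=\sum_jV^j\iota(M)$. If $F^aM=0$, then $F^aP=0$. Every $f\in P$ then satisfies $f(F^j)=0$ for $j\geq a$, and $f(V^j)=\widetilde V^jf(1)$ for all $j$. So $f$ is determined by $f(1),\dots,f(F^{a-1})$, and $P$ has finite length.
\end{proof}

The main step lowers $s$ by one.

\begin{lemma}\label{lemma: step}
Let $s\geq2$, and let $(M\subset P)$ be an $s$-pair with an action of a finite group $\Pi$. There are a finite group $\Gamma$, an $(s-1)$-pair $(M'\subset P')$ with an action of $\Pi\times\Gamma$, and a $1$-pair $(A\subset P'')$ with an action of $\Gamma$, such that $M$ is a $\Pi$-equivariant direct summand of the $F$-module $(M'\star A)^\Gamma$.
\end{lemma}

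\begin{proof}
All the constructions below are $\Pi$-equivariant. Fix $r$ with $p^rP=0$.

\smallskip
\emph{Step 1: $M$ is a direct summand of a fibre product.}
Write $P=P_0\oplus P_1$, with $V$ nilpotent on $P_0$ and bijective on $P_1$. Write $m=m_0+m_1$ accordingly. On $P_1$ put $F'=p^{s-1}V^{-1}$, so that $F=pF'$. Since $s\geq2$, $F'$ is nilpotent, and $(P_1,F',V)$ is an $(s-1)$-module.

Let $Q=P/M$, and denote classes in $Q$ by a bar. For $m\in M$ define $\eta(m)\in\Hom_W(D_{s-1},Q)$ by
\[
\eta(m)(F^j)=\overline{F'^jm_1},\qquad\eta(m)(V^j)=-\overline{V^jm_0}.
\]
The two formulas agree for $j=0$, because $\overline m=0$. Both values vanish for large $j$, and $p^rQ=0$. So for $\kappa$ large, $\eta$ takes values in the $(s-1)$-module
\[
E=\Hom_W(D_{s-1}/(F^\kappa,V^\kappa),Q),
\]
whose operators we denote by $F'$ and $V$. Evaluating on $F^j$ and $V^j$, we find
\[
\eta(Fm)=pF'\eta(m),\qquad\eta(pVm)=pV\eta(m).
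\]

Write $E(-1)$ for the $s$-module $(E,pF',V)$. Define
\begin{align*}
N&=\sum_{j\geq0}F'^j\{(m_1,\eta(m)):m\in M\}\subset P_1\oplus E,\\
L&=\sum_{j\geq0}V^j\{(m_0,\eta(m)):m\in M\}\subset P_0\oplus E(-1).
\end{align*}
Then $(N\subset P_1\oplus E)$ is an $(s-1)$-pair, and $L$ is an $s$-module on which $V$ is nilpotent. Let $g\colon P_1\oplus E\to E$ and $h\colon L\to E(-1)$ be the projections. Put
\[
M^+=\{(n,l)\in N\oplus L:g(n)=h(l)\},
\]
with Frobenius $(pF',F)$. There is an evident map of $F$-modules $M\to M^+$.

By the definition of $\eta$, every $(z_1,f)\in N$ satisfies $f(1)=\overline{z_1}$, and every $(z_0,f)\in L$ satisfies $f(1)=-\overline{z_0}$. So on $M^+$ we have $z_0+z_1\in M$. This defines a retraction $M^+\to M$ which commutes with Frobenius. It remains to write $M^+$ in the form $(M'\star A)^\Gamma$.

\smallskip
\emph{Step 2: a graded module with $L$ in degree zero.}
Consider the graded ring
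\[
\widetilde D=D_{s-1}\otimes_{\Z_p}\Z_p[x,y]/(xy-p),
\]
where $F'$ and $V$ denote the generators of $D_{s-1}$, and
\[
\deg F'=\deg y=1,\qquad\deg V=\deg x=-1.
\]
Its degree zero part is $D_s$, with generators $F'x$ and $Vy$. So $\widetilde\Psi=\widetilde D\otimes_{D_s}L$ is a graded module with $\widetilde\Psi_0=L$. Let $x$ and $y$ act on $E$ by $p$ and $1$. Then $h$ extends to a $\widetilde D$-linear map $\tau\colon\widetilde\Psi\to E$.

The four elements $F',V,x,y$ commute. A monomial in them of length $\ell$ and degree $c$ is the product of a monomial of length $|c|$ and of $(\ell-|c|)/2$ factors from the list
\[
F'x,\qquad Vy,\qquad F'V=p^{s-1},\qquad xy=p.
\]
In particular, each $\widetilde\Psi_c$ has finite length. Choose $a\geq1$ such that any product of $a$ factors from this list kills $L$, and any product of $a$ factors among $F',V,p$ kills $E$.

Let $J\subset\widetilde\Psi$ be the submodule generated by the $\widetilde\Psi_c$ with $|c|\geq2a$. Its part of degree $c$ is spanned by monomials of length at least $4a-|c|$ applied to $L$. Hence $J_c=0$ for $|c|\leq a$. So $\Psi=\widetilde\Psi/J$ is an $(s-1)$-module, concentrated in degrees $|c|<2a$, with $\Psi_0=L$.

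Let $\widetilde\Psi^\circ\subset\widetilde\Psi$ be the graded $W$-submodule generated by $L$ under $F',V,x$ and $py$. These operators act on $E$ as $F',V,p,p$. So $\tau$ kills $\widetilde\Psi^\circ_c$ for $|c|\geq a$, and therefore it kills $\widetilde\Psi^\circ\cap J$. Thus $\tau$ is defined on the image $\Psi^\circ\subset\Psi$ of $\widetilde\Psi^\circ$. We form the $(s-1)$-module
\[
E^+=(\Psi\oplus E)/\{(w,-\tau(w)):w\in\Psi^\circ\}.
\]
It contains $E$, and in $E^+$ we have
\begin{equation}\label{eq: pushout}
x^jl=(py)^jl=p^jh(l)\qquad(l\in L,\ j\geq0).
\end{equation}

\smallskip
\emph{Step 3: the two factors.}
The first factor is the $(s-1)$-pair
\[
M'=\Psi\oplus N\oplus E^+\ \subset\ P'=\Psi\oplus(P_1\oplus E)\oplus E^+.
\]
For the second, put
\[
B_1=W[x,y]/(xy-p,x^{4a},y^{4a}),\qquad B_2=W/p^r,
\]
with $B_1$ graded as above. On $B_1\oplus B_2$ consider the operators
\[
\phi=(x\sigma^{-1},p\sigma^{-1}),\qquad\phi'=(y\sigma,\sigma),
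\]
where $\sigma$ acts on the coefficients. Their transposes $F$ and $V$ make $(B_1\oplus B_2)^\vee$ a $1$-module. Let $B_3$ be the quotient of $B_1\oplus B_2$ by the $W$-span of the elements
\[
(x^j,-p^j),\qquad(p^jy^j,-p^j)\qquad(j\geq0).
\]
This span is stable under $\phi$ and $p\phi'$. So if $B=B_1\oplus B_2\oplus B_3$, then $A=B^\vee$ is the first member of a $1$-pair, with $P''=(B_1\oplus B_2)^\vee\oplus(B_1\oplus B_2)^\vee$. We have
\[
M'\star A=\Hom_W(B,M'),\qquad F\psi=F'\circ\psi\circ\phi.
\]

\smallskip
\emph{Step 4: the group.}
Let $q=p^f$ with $f>8a$. Consider the following $W$-linear operators, each defined both on $B$ and on $P'$:
\begin{itemize}
\item the projections onto the three summands;
\item $x$ and $y$, on the first summands $B_1$ and $\Psi$;
\item for $\zeta\in\mu_{q-1}(W)$, the operator $[\zeta]$ which multiplies the part of degree $c$ of $B_1$ and of $\Psi$ by $\sigma^c(\zeta)$;
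\item the natural maps $B_1\to B_3$ and $\Psi\to E^+$;
\item the natural maps $B_2\to B_3$ and $P_1\oplus E\xrightarrow{g}E\subset E^+$.
\end{itemize}
They are endomorphisms of the pair $(M'\subset P')$, and their transposes extend in the evident way to endomorphisms of the pair $(A\subset P'')$. Let $\Lambda$ be the ring they generate in $\operatorname{End}(P')\times\operatorname{End}(P'')^{\mathrm{op}}$.

This ring is finite. Indeed, it is killed by a power of $p$. The operators $x$ and $y$ commute and are nilpotent, and $x[\zeta]=[\zeta^p]x$ and $[\zeta]y=y[\zeta^p]$. Finally, the last two operators map into the third summand and vanish on it. So only finitely many monomials in the generators are non-zero.

We compute the $W$-linear maps $\psi\colon B\to M'$ which commute with $\Lambda$. Such a map has three components $\psi_i$. The characters $\zeta\mapsto\sigma^c(\zeta)$, for $|c|<4a$, are distinct modulo $p$. So $\psi_1\colon B_1\to\Psi$ preserves degrees. Since it commutes with $x$ and $y$, it is given by an arbitrary element $l=\psi_1(1)\in\Psi_0=L$. The map $\psi_2$ is given by an arbitrary element $n=\psi_2(1)\in N$.

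The map $\psi_3$ is determined by $\psi_1$ and $\psi_2$. It exists if and only if
\[
x^jl=(py)^jl=p^jg(n)\quad\text{in }E^+,\text{ for all }j\geq0.
\]
By \eqref{eq: pushout}, this is equivalent to $h(l)=g(n)$. Frobenius sends $(n,l)$ to $(pF'n,F'xl)=(pF'n,Fl)$. Thus the maps $\psi$ commuting with $\Lambda$ form the $F$-module $M^+$.

Finally, let $\Gamma=\mathrm{GL}_2(\Lambda)$. It acts on the pair $M'^{\oplus2}$, and contragrediently on the pair $A^{\oplus2}$. The elementary matrices generate $\mathrm M_2(\Lambda)$ as a ring. So the $\Gamma$-invariants of $\Hom_W(B^{\oplus2},M'^{\oplus2})$ are the maps commuting with $\mathrm M_2(\Lambda)$, and these are the maps $\psi\oplus\psi$ with $\psi$ as above. Hence $(M'^{\oplus2}\star A^{\oplus2})^\Gamma=M^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: algebra}]
By Lemma~\ref{lemma: embedding}, it suffices to prove the following statement. If $(M\subset P)$ is an $s$-pair with an action of a finite group $\Pi$, then $M$ is a $\Pi$-equivariant direct summand of $(A_1\star\dots\star A_s)^\Gamma$, for some finite group $\Gamma$ and some $1$-pairs with actions of $\Pi\times\Gamma$.

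This is trivial for $s=1$. For $s\geq2$, Lemma~\ref{lemma: step} exhibits $M$ as a direct summand of $(M'\star A)^{\Gamma_1}$. By induction, $M'$ is a $\Pi\times\Gamma_1$-equivariant direct summand of $(A_1\star\dots\star A_{s-1})^{\Gamma_2}$. Since $\star$ is left exact, $M$ is a direct summand of $(A_1\star\dots\star A_{s-1}\star A)^{\Gamma_1\times\Gamma_2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} E.~Ambrosi and G.~Ancona, \emph{An Artin--Mumford criterion for conic bundles in characteristic two}, arXiv:2503.12979.

\bibitem{AV} E.~Ambrosi and D.~Valloni, \emph{Reduction modulo $p$ of Noether's problem}, preprint.

\bibitem{ASS} T.~Annala, M.~Satriano and E.~Sundbo, \emph{Grothendieck ring of varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690.

\bibitem{ABM} B.~Antieau, B.~Bhatt and A.~Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma \textbf{9} (2021); arXiv:1909.11437.

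\bibitem{AM} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem{BhattdR} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

\bibitem{Bhatt} B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton University, 2022.

\bibitem{BMS2} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{CR11} A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011), 693--775.

\bibitem{CR12} A.~Chatzistamatiou and K.~R\"ulling, \emph{Hodge--Witt cohomology and Witt-rational singularities}, Doc. Math. \textbf{17} (2012), 663--781.

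\bibitem{Demazure} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302, Springer, 1972.

\bibitem{Ekedahl} T.~Ekedahl, \emph{Diagonal complexes and $F$-gauge structures}, Hermann, 1986.

\bibitem{Goerss} P.~Goerss, \emph{Hopf rings, Dieudonn\'e modules, and $E_*\Omega^2S^3$}, Contemp. Math. \textbf{239} (1999), 115--174.

\bibitem{Gros} M.~Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21} (1985).

\bibitem{Illusie} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem{Mondal} S.~Mondal, \emph{Dieudonn\'e theory via cohomology of classifying stacks}, Forum Math. Sigma \textbf{9} (2021); arXiv:2002.05413.

\bibitem{PV} M.~Pagano and D.~Valloni, \emph{On the crystalline Artin--Mumford invariant}, arXiv:2610.23516.

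\bibitem{PS} A.~Perry and S.~Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{Zhang} Y.~Zhang, \emph{Harder--Narasimhan filtration of torsion $F$-gauges}, arXiv:2609.27089.

\end{thebibliography}

\end{document}
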